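# A short proof of the Erdős–Füredi conjecture on generalized 4-cycles for r ≥ 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ma and Yang determined the largest $n$-vertex $r$-uniform hypergraphs in which all disjoint pairs of edges have distinct unions, for $r\ge4$ and large $n$. We give a short, self-contained proof of their theorem, including the extremal configurations and stability. The main step is one application of the Cauchy–Schwarz inequality.

## 1. Introduction

A *generalized 4-cycle* consists of four distinct $r$-sets $A,B,C,D$ with $A\cup B=C\cup D$ and $A\cap B=C\cap D=\emptyset$. Call an $r$-graph *free* if it contains no generalized 4-cycle. Erdős [1] asked for the maximum number $f_r(n)$ of edges in a free $r$-graph on $n$ vertices.

For $r\ge3$ and $n\ge 2r$, Füredi [2] proved
$$\binom{n-1}{r-1}+\Big\lfloor\frac{n-1}{r}\Big\rfloor\le f_r(n)<\frac72\binom n{r-1}.$$
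He conjectured that the lower bound is exact for $r\ge4$ and large $n$. Asymptotically, the constant $7/2$ was lowered to $3$ by Mubayi and Verstraëte [5], and to $\min\{7/4,\,1+2/\sqrt r\}$ by Pikhurko and Verstraëte [6]. Huang, Ma and Yang then proved the conjecture.

**Theorem 1** (Huang–Ma–Yang [3]). *For fixed $r\ge4$ and all sufficiently large $n$,*
$$f_r(n)=\binom{n-1}{r-1}+\Big\lfloor\frac{n-1}{r}\Big\rfloor .$$
*Up to isomorphism, the extremal $r$-graphs are the following.*

- **(C1)** *All $r$-subsets of $[n]$ containing $n$, together with the sets $\{kr+1,\dots,kr+r\}$ for $0\le k<\lfloor (n-1)/r\rfloor$.*
- **(C2)** *When $r\mid n$, the $r$-graph obtained from (C1) by replacing $\{n-r+1,\dots,n\}$ with $\{n-r,\dots,n-1\}$.*

Zhang [7] subsequently settled Füredi's companion conjecture $f_3(n)\le\binom n2$.

To my knowledge, [3] contains the only previous proof of Theorem 1. It uses the Erdős–Ko–Rado and Hilton–Milner theorems, two theorems of Frankl, Füredi's upper bound and a randomized Baranyai decomposition. Its core is a multistage deletion lemma for bipartite 3-graphs, followed by a colouring argument with a separate case for $r=4$.

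**What is new.** We prove Theorem 1 in full without any of these tools, treating all $r\ge4$ at once. We first prove the following inequality.

**Theorem 2.** *Fix $r\ge4$. Every free $r$-graph $F$ on $n$ vertices with maximum vertex degree $D$ satisfies*
$$|F|\le\frac{23}{24}\binom n{r-1}+\frac D{24}+O(n^{r-9/8}).$$

In particular, $|F|\ge(1-\varepsilon)\binom{n-1}{r-1}$ implies $D\ge(1-24\varepsilon-o(1))\binom{n-1}{r-1}$. This gives the stability theorem conjectured by Mubayi [4] and proved in [3].

The new idea is to set aside a small vertex set that meets all triples of large degree. What remains is far from extremal, so a rough estimate suffices for it (Lemma 4). Theorem 2 follows in Section 4, and Theorem 1 in Section 5.

**Credit for ideas.** Studying the centres of common links goes back to Füredi [2]. Splitting an edge into an $(r-2)$-set and a pair, and deleting edges to make common links into stars, are both used in [3]. Zhang [7] uses reciprocal weights related to those of Lemma 4, in a different argument for $r=3$. Section 5 follows the outline of the corresponding step in [3]. In particular, the bad sets and properties (9)–(11) are essentially taken from there, but the counting that follows is shorter.

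## 2. Preliminaries

Throughout, $r\ge4$ is fixed, the vertex set $V$ has large size $n$, and implied constants depend only on $r$. We write $xy$ for $\{x,y\}$, $S+x$ for $S\cup\{x\}$ when $x\notin S$, and $S-x$ for $S\setminus\{x\}$.

For an $r$-graph $F$, the *link*, *degree* and *common link* are
$$L(S)=\{T\subseteq V\setminus S: S\cup T\in F\},\qquad d(S)=|L(S)|,\qquad L(S,S')=L(S)\cap L(S').$$
A subscript indicates a hypergraph other than $F$. We use freeness in the following form:
$$\text{if $S\cap S'=\emptyset$ and $1\le|S|=|S'|<r$, then $L(S,S')$ is intersecting.}\tag{1}$$
Indeed, disjoint $T,T'\in L(S,S')$ would give the generalized 4-cycle $S\cup T$, $S'\cup T'$, $S\cup T'$, $S'\cup T$.

An intersecting family of $k$-subsets of $V$ has at most $kn^{k-1}$ members, since all of them meet a fixed one. An intersecting graph is a star or a triangle. We will apply the following standard observation three times.

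**Lemma 3.** *Let $0<\theta\le1$, let $\Omega$ be a nonempty finite set, and let $\mathcal A$ be a family of $k$-sets, $k\ge1$. Suppose that each $A\in\mathcal A$ is assigned a set $X_A\subseteq\Omega$ with $|X_A|\ge\theta|\Omega|$, and that $|X_A\cap X_{A'}|\le\theta^2|\Omega|/5$ whenever $A\cap A'=\emptyset$. Then some set of at most $2k/\theta$ vertices meets every member of $\mathcal A$.*

*Proof.* Put $s=\lceil2/\theta\rceil\le3/\theta$. If $\mathcal A$ had $s$ pairwise disjoint members, the union of their sets $X_A$ would have size at least
$$s\theta|\Omega|-\binom s2\frac{\theta^2|\Omega|}5\ge\Big(2-\frac9{10}\Big)|\Omega|,$$
which is impossible. So the union of a maximal collection of pairwise disjoint members is the required set. ∎

## 3. Hypergraphs with small triple degrees

**Lemma 4.** *Let $F$ be a free $r$-graph in which every triple has degree at most $\Delta$. Suppose that at most $M$ sets of size $r-2$ have positive degree. Then*
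$$\binom r2|F|\le\sqrt3\,nM+O(n^2\Delta).$$
*In particular, since $2\sqrt3/r<7/8$ for $r\ge4$,*
$$|F|\le\frac78\cdot\frac{nM}{r-1}+O(n^2\Delta).$$

*Proof.* **Roots.** Suppose that $x\ne x'$ and that $L(x,x')$ is nonempty but no vertex lies in all its members. Fix a member $T$, and for each $u\in T$ fix a member $T_u$ avoiding $u$. By (1), every member contains a pair $uw$ with $u\in T$ and $w\in T_u$. Each triple $\{x,u,w\}$ has degree at most $\Delta$, so $|L(x,x')|\le r^2\Delta$.

We can therefore empty all such common links by deleting $O(n^2\Delta)$ edges in total. The other common links only shrink. So we may assume that every nonempty $L(x,x')$ has a vertex lying in all its members. Fix one such vertex and call it $\rho(x,x')$.

**Weights.** A *flag* is a pair $(A,\{x,y\})$ with $A\in L(xy)$. There are $e=\binom r2|F|$ flags.

Given a flag, consider the sets $A'\in L(xy)$ disjoint from $A$. For each of them, the graph $L(A,A')$ is a star or a triangle containing the edge $xy$. Hence at least one of $x,y$ has maximum degree in that graph. Name the two vertices so that $y$ has maximum degree for at least half of these sets $A'$. We fix this one ordering and write the flag as $(A,x,y)$.

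Attach two positive integers to the flag:

- $a$ is the number of $A'\in L(xy)$ such that either $A'$ meets $A$, or $A'$ is disjoint from $A$ and $y$ has maximum degree in $L(A,A')$.
- $b$ is one plus the number of $x'\ne x$ such that $A+y\in L(x,x')$ and $\rho(x,x')=y$.

We show that, summing over all flags,
$$\sum\frac ba\le2n^2\qquad\text{and}\qquad\sum\frac ab\le\frac32M^2+r\Delta e.\tag{2}$$

**The first sum.** Our ordering ensures $a\ge d(xy)/2$. A pair $xy$ occurs in $d(xy)$ flags, so $\sum1/a\le2\binom n2\le n^2$.

In $\sum(b-1)/a$, group the terms by the ordered pair $(x,x')$ from the definition of $b$. This pair determines $y=\rho(x,x')$. Every flag $(A,x,y)$ in its group has $A$ in the family
$$\mathcal A=\{A': A'+y\in L(x,x')\}\subseteq L(xy).$$
If $A,A'\in\mathcal A$ are disjoint, then the star or triangle $L(A,A')$ contains both $yx$ and $yx'$, so $y$ has maximum degree in it. Thus every flag in the group has $a\ge|\mathcal A|$, and the group contributes at most $1$. Hence $\sum(b-1)/a\le n^2$, and the first inequality follows.

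**The second sum.** For each flag, at most $r\Delta$ members of $L(xy)$ meet $A$. Such sets contribute at most $r\Delta e$ to $\sum a/b$.

Group the remaining terms by the ordered pair $(A,A')$ of disjoint sets from the definition of $a$. There are at most $M^2$ groups. Fix one, and let $k$ be the maximum degree of $L(A,A')$. The flags $(A,x,y)$ in this group correspond to distinct edges $xy$ of $L(A,A')$, and in each of them $y$ has degree $k$.

If $yx'$ is another edge of $L(A,A')$, then $A+y$ and $A'+y$ both belong to $L(x,x')$. These sets meet only in $y$, so $\rho(x,x')=y$. Thus every flag in the group has $b\ge k$. A star or triangle with maximum degree $k$ has at most $3k/2$ edges, so the group contributes at most $3/2$. This proves (2).

By the Cauchy–Schwarz inequality,
$$e^2\le\Big(\sum\frac ba\Big)\Big(\sum\frac ab\Big)\le3n^2M^2+2rn^2\Delta e.$$
Therefore $e\le\sqrt3\,nM+2rn^2\Delta$. ∎

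## 4. Proof of Theorem 2

Put $N=\binom n{r-1}$, $\eta=n^{-1/8}$ and $\Delta=\eta^2n^{r-3}$.

**Step 1: covering the triples of large degree.** By (1), disjoint triples $S,S'$ satisfy $|L(S,S')|=O(n^{r-4})$. Apply Lemma 3 to the triples of degree at least $\Delta$, with $\Omega=\binom V{r-3}$, $X_S=L(S)$ and $\theta=\eta^2$. We obtain a set $B$ of at most $6n^{1/4}$ vertices meeting all these triples. Let $F_0$ consist of the edges avoiding $B$. Every triple has degree at most $\Delta$ in $F_0$.

Let $G$ be the family of $(r-1)$-sets $T\subseteq V\setminus B$ such that $T+v\in F$ for some $v\in B$. Choose one such $v$ as the *colour* of $T$. Write $|G|=(1-\gamma)N$.

At most $|B|^2n^{r-2}$ edges have two or more vertices in $B$. Also, $|L(v,v')|=O(n^{r-2})$ for distinct $v,v'\in B$. So only $O(|B|^2n^{r-2})$ edges have the form $T+v$ with $T\in G$ and $v\in B$ different from the colour of $T$. Hence
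$$|F|\le|G|+|F_0|+O(\eta N).\tag{3}$$

For an $(r-2)$-set $A\subseteq V$, put $X_A=\{z:A+z\in G\}$. If $A$ and $A'$ are disjoint $(r-2)$-sets, then
$$\text{at most $|B|^2$ vertices $z\in X_A\cap X_{A'}$ give $A+z$ and $A'+z$ different colours.}\tag{4}$$
Indeed, if the colours are $v\ne v'$, then $\{z\}\in L(A+v,A'+v')$. By (1), this common link has at most one member.

**Step 2: bounding $F_0$.** Call an $(r-2)$-set $A$ *rich* if $|X_A|\ge\eta n$. We show that few edges of $F_0$ contain a rich set.

Fix a pair $xy$ outside $B$, and let $A,A'\in L_{F_0}(xy)$ be disjoint. If $A+z$ and $A'+z$ have the same colour $v$, then $vz$ and $xy$ both lie in $L(A,A')$, so (1) gives $z\in\{x,y\}$. Together with (4), this yields
$$|X_A\cap X_{A'}|\le|B|^2+2\le\eta^2n/5.$$
By Lemma 3, some set of at most $2r/\eta$ vertices meets all rich members of $L_{F_0}(xy)$. There are therefore at most $2r\Delta/\eta$ such members. Summing over $xy$, only $O(n^2\Delta/\eta)=O(\eta N)$ edges of $F_0$ contain a rich set.

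Let $R$ be the number of rich sets. Then
$$(r-1)|G|=\sum_A|X_A|\le nR+O(\eta N).$$
Apply Lemma 4 to the edges of $F_0$ containing no rich set, with $M=\binom n{r-2}-R$. Since $\frac n{r-1}\binom n{r-2}=N+O(n^{r-2})$, we obtain
$$|F_0|\le\frac78\Big(N-\frac{nR}{r-1}\Big)+O(\eta N)\le\frac78(N-|G|)+O(\eta N).\tag{5}$$
By (3) and (5),
$$|F|\le\Big(1-\frac\gamma8\Big)N+O(\eta N).\tag{6}$$

**Step 3: one colour dominates.** Choose $(r-1)$-sets $T_1,T_2,T_3\subseteq V$ uniformly at random subject to
$$|T_1\cap T_2|=|T_2\cap T_3|=1,\qquad T_1\cap T_3=\emptyset.$$
Each $T_i$ lies outside $G$ with probability $\gamma$.

Given $T_1\setminus T_2$ and $T_2\setminus T_1$, the common vertex of $T_1$ and $T_2$ is uniform among the other $n-2r+4$ vertices. By (4), the probability that $T_1,T_2$ lie in $G$ and have different colours is $O(|B|^2/n)=O(\eta)$. The same holds for $T_2,T_3$.

So with probability at least $1-3\gamma-O(\eta)$, all three sets lie in $G$ and have the same colour. Fix a value of $T_1$ for which the conditional probability is at least this large. Then $T_3$ is uniform among the $(1-O(1/n))N$ sets of size $r-1$ disjoint from $T_1$. Hence some colour is used at least $(1-3\gamma-O(\eta))N$ times, unless this quantity is nonpositive. In either case,
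$$D\ge(1-3\gamma)N-O(\eta N).\tag{7}$$
Eliminating $\gamma$ from (6) and (7) gives $|F|\le N-(N-D)/24+O(\eta N)$, as required. ∎

## 5. Proof of Theorem 1

### The constructions are free

In a generalized 4-cycle, each of $A,B$ meets each of $C,D$. We may label it so that $A$ and $C$ avoid the vertex $n$. In (C1), the edges avoiding $n$ are pairwise disjoint, so (C1) is free.

In (C2), only one pair of edges avoiding $n$ intersects. We may therefore assume that $A=\{n-r,\dots,n-1\}$, that $A\cap C=\{n-r\}$, and that $n\in B\cap D$. Then $D=(A\setminus C)+n$, which is the removed edge. So (C2) is free. Both constructions have the stated number of edges.

### Bad sets

Let $F$ be free with $|F|\ge\binom{n-1}{r-1}+\lfloor(n-1)/r\rfloor$. It remains to show that $F$ is isomorphic to (C1) or (C2).

Let $v$ be a vertex of maximum degree, and put $W=V-v$. Let $H$ consist of the edges contained in $W$, and put
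$$Q=\Big\{T\in\binom W{r-1}:T+v\notin F\Big\},\qquad m=|Q|.$$
Theorem 2 gives $m=o(n^{r-1})$. Our assumption on $|F|$ says that
$$|H|\ge m+\Big\lfloor\frac{n-1}r\Big\rfloor\ge m+\frac nr-1.\tag{8}$$

Call a set $S\subseteq W$ with $1\le|S|\le r-1$ *bad* if at least a third of the $(r-1)$-subsets of $W$ containing $S$ belong to $Q$. Otherwise call it *good*. The bad $(r-1)$-sets are exactly the members of $Q$. By double counting, the number $q_t$ of bad $t$-sets satisfies
$$q_t\le\frac{3\binom{r-1}t\,m}{\binom{n-1-t}{r-1-t}}=O(mn^{t+1-r}).\tag{9}$$

Bad sets have the following property:
$$\text{if distinct $E,E'\in H$ intersect, then $E\setminus E'$ or $E'\setminus E$ is bad.}\tag{10}$$
To see this, suppose that $S=E\setminus E'$ and $S'=E'\setminus E$ are both good, of size $t$. There are more than $\frac23\binom{n-1-t}{r-1-t}$ sets $Z\subseteq W\setminus(E\cup E')$ of size $r-1-t$. So for one of them, neither $S\cup Z$ nor $S'\cup Z$ lies in $Q$. Then $Z+v$ and $E\cap E'$ are disjoint members of $L(S,S')$, contradicting (1).

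Let $D_s$ be the maximum degree of an $s$-set in $H$. For an $s$-set $S$ with $1\le s<r$, the good members of $L_H(S)$ pairwise intersect, by (10). They all meet a fixed one, so there are at most $rD_{s+1}$ of them. Hence $D_s\le q_{r-s}+rD_{s+1}$. Starting from $D_r\le1$ and using (9), we get
$$D_s=O(1+mn^{1-s}).\tag{11}$$
The case $s=r-1$ of the intersection property also shows that
$$\text{each $(r-1)$-set $T$ has at most one good vertex $x$ with $T+x\in H$.}\tag{12}$$

### The number of missing edges is O(n)

We prove that $m=O(n)$, and may assume $m\ge n$ while doing so. Let $U$ be the set of bad vertices. By (9),
$$|U|^{r-1}=O\big(m\,(m/n^{r-1})^{r-2}\big)=o(m).$$
Theorem 2 implies $f_r(u)=O(u^{r-1})$ for all $u$, so $o(m)$ edges of $H$ lie inside $U$. By (12), at most $|U|^{r-1}$ edges of $H$ have exactly one good vertex. All other edges of $H$ have at least two.

Since $|H|\ge m$, there are at least $(2-o(1))m$ pairs $(x,T)$ with $x$ good and $T+x\in H$. By (12), at most $m$ of these have $T\in Q$. The others have $T\in L(x,v)$. Therefore
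$$\sum_{x\text{ good}}|L(x,v)|\ge(1-o(1))m.$$

Each $L(x,v)$ is intersecting. So for each good $x$ we can choose a vertex $x^*\in W-x$ lying in at least $|L(x,v)|/(r-1)$ of its members. For each $(r-2)$-set $A\subseteq W$, put
$$Y_A=\{x\text{ good}: A\in L_H(xx^*)\}.$$
Then
$$\sum_A|Y_A|=\sum_{x\text{ good}}d_H(xx^*)\ge\frac mr.\tag{13}$$

We claim that $|Y_A\cap Y_{A'}|\le3$ whenever $A$ and $A'$ are disjoint. By (12), the map $x\mapsto x^*$ is injective on $Y_A$. Fix $x\in Y_A\cap Y_{A'}$, and let $z$ be another element of this intersection. The pairs $xx^*$ and $zz^*$ lie in $L(A,A')$, so they meet. Hence $z=x^*$ or $z^*=x$. Each alternative holds for at most one $z$, which proves the claim.

By (9), we can fix $\theta\in(0,1]$, depending only on $r$, such that $\theta nq_{r-2}\le m/(2r)$. Every set $A$ in (13) is of at least one of three kinds.

- *Bad sets with $|Y_A|<\theta n$.* These contribute at most $m/(2r)$.
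- *Good sets.* Each $L_H(xx^*)$ has at most $rD_3$ good members, so these contribute at most $rnD_3$.
- *Sets with $|Y_A|\ge\theta n$.* By the claim and Lemma 3, some set of at most $2r/\theta$ vertices meets all of them. Each $L_H(xx^*)$ therefore contains at most $2rD_3/\theta$ of them, so they contribute $O(nD_3)$.

Now (13) and (11) give $m/(2r)=O(nD_3)=O(n+m/n)$. Hence $m=O(n)$.

### The exact structure

Since $m=O(n)$, (9) shows that there are no bad sets of size at most $r-3$, and that $q_{r-2}=O(m/n)$. By (11), $D_{r-2}=O(1)$. Let $H'$ consist of the edges of $H$ containing no bad $(r-2)$-set. Then $|H\setminus H'|=O(m/n)$, and (10) gives:

> **(∗)** If distinct $E,E'\in H'$ intersect, then they share exactly one vertex $x$, and $E-x$ or $E'-x$ belongs to $Q$.

Count the pairs $(x,E)$ with $x\in E\in H'$. By (∗), each member of $Q$ lies in at most one edge of $H'$, so at most $m$ pairs have $E-x\in Q$. Again by (∗), each $x\in W$ occurs in at most one pair with $E-x\notin Q$. Thus
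$$r|H'|\le m+n-1.\tag{14}$$
Comparing (14) with (8), we get
$$(r-1)(m-1)\le r|H\setminus H'|=O(m/n).$$
For large $n$ this forces $m\le1$. Then $q_{r-2}=0$ by (9), so $H'=H$.

**Case $m=0$.** All $r$-sets containing $v$ are edges. By (∗), $H$ is a matching in $W$, and by (8) it has $\lfloor(n-1)/r\rfloor$ edges. So $F$ is isomorphic to (C1).

**Case $m=1$.** Write $Q=\{T\}$. By (8) and (14), $r|H|=n$. Thus $r\mid n$ and equality holds in (14), so $H$ has exactly one edge $T+w$ containing $T$. By (∗), the other $n/r-1$ edges of $H$ are pairwise disjoint and avoid $T$. They therefore partition the $(n-r)$-set $W\setminus T$, which contains $w$. So $F$ is isomorphic to (C2). ∎
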